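\documentclass{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\es}{\ensuremath{\mathit{ES}}}
\newcommand{\bp}{\ensuremath{\mathit{BP}}}
\newcommand{\set}[1]{\{#1\}}

\title{Possible and Necessary Bipartisan Set Winners\\ via Explicit Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When some payoffs of a game are still open, one may ask whether an
action is played in equilibrium for some, or for every, way of filling them
in. Brill, Freeman, and Conitzer proved that these problems are NP-complete
and coNP-complete, respectively, even in tournament games, where they are the
possible and necessary winner problems for the bipartisan set. We give a short
and elementary proof of this theorem. Every completion of our tournament has an
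explicit equilibrium, with weights $0$, $1$, and $3$, which singles out the
first falsified clause of a Boolean formula. The proof consists of checking
this equilibrium. The same approach gives short proofs of the corresponding
theorems for weak tournament games and for general zero-sum games.
\end{abstract}

\section{Introduction}

An equilibrium analysis usually starts from a complete table of payoffs. Often,
however, part of the table is missing, because it has not been measured yet or
because a designer is free to choose it. An action is then a \emph{possible}
equilibrium action if it is played in some equilibrium of some completion of
the table. It is a \emph{necessary} equilibrium action if every completion has
an equilibrium in which it is played.

These notions have a natural reading in social choice. The majority relation of
an election defines a zero-sum game in which both players name an alternative
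and the majority-preferred one wins. The alternatives played in equilibrium
form the \emph{essential set} \citep{DuLa99}, called the \emph{bipartisan set}
when there are no ties \citep{LLL93}. This set is computable in polynomial time
\citep{BrFi08}. If some comparisons are unknown, one arrives at possible and
necessary winner problems \citep{KoLa05,XiCo11}. For many other solution
concepts, these problems are tractable on partial tournaments
\citep{ABF15,CGM26}.

\citet[Theorems 8 and 9]{BFC21} showed that for the bipartisan set they are
NP-complete and coNP-complete. To our knowledge, theirs is the only previous
proof. Their reduction from satisfiability has an explicit equilibrium when the
completion encodes a satisfying assignment, and most of the effort goes into
the other completions. To control those, they add a deeply nested tournament
containing a vertex of exponentially small probability. They compare this
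probability with a general lower bound on nonzero equilibrium probabilities,
and conclude by a two-step argument by contradiction that uses several
structural properties of tournament games.

In this paper, we arrange for \emph{every} completion to have an explicit
equilibrium, so that none of these tools is needed. We keep the variable
encoding of Brill et al.: a cyclic arrangement of $2n+1$ blocks, $n$ of which
are pairs of opposite literals joined by an unspecified edge, with each literal
beating the clauses that contain it. The new step is to place the clause
vertices \emph{inside} one of the blocks, in linear order. Against the true
literals, a falsified clause behaves like any other member of its block, while
a satisfied clause is penalized. Hence the first falsified clause enters the
equilibrium without changing the weight of any block. Both hardness results can
be read off from this. The tournament has a linear number of vertices, and we
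do not even use that tournament games have a unique equilibrium.

This argument is given in Section~\ref{sec:tournaments}, which depends only on
the preliminaries. The result for tournament games does not imply those for
general zero-sum games or weak tournament games, where other completions are
permitted. We therefore also reprove these two results of Brill et al., in
Sections~\ref{sec:zerosum} and~\ref{sec:weak}.

\section{Example}

Our construction turns the one-clause formula $\varphi=v$ into the following
game, in which $t\in\set{-1,1}$ is unspecified and $c$ represents the clause.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|rrr|rr|r|}
\multicolumn{1}{r}{} & a & b & \multicolumn{1}{r}{c} & v &
\multicolumn{1}{r}{\lnot v} & \multicolumn{1}{r}{y}\\ \cline{2-7}
a       &  0 &  1 & -1 &  1 &  1 & -1\\
b       & -1 &  0 &  1 &  1 &  1 & -1\\
c       &  1 & -1 &  0 & -1 &  1 & -1\\ \cline{2-7}
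v       & -1 & -1 &  1 &  0 &  t &  1\\
\lnot v & -1 & -1 & -1 & -t &  0 &  1\\ \cline{2-7}
y       &  1 &  1 &  1 & -1 & -1 &  0\\ \cline{2-7}
\end{array}
\]
The three blocks play Rock-Paper-Scissors, except that the edge between $v$ and
$c$ is reversed. For $t=1$, which stands for ``$v$ is true,'' the equilibrium
is proportional to $(3,0,0,3,0,3)$. For $t=-1$, it is proportional to
$(1,1,1,0,3,3)$. Each block has weight $3$ in both cases, and $b$ and $c$ are
played exactly when the clause is falsified.

The second case also shows the purpose of $a$ and $b$: they keep the weight of
$c$ small. Compared with $\lnot v$, the false literal $v$ gains $2$ by beating
$c$, but it loses $3$ by being beaten by $\lnot v$. So it stays out of the
equilibrium.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\set{1,\dots,n}$.

\subsection{Games and Incomplete Games}

In a \emph{matrix game} $M$, one player picks a row $i$, the other picks a
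column $j$, and the column player pays $M(i,j)$ to the row player. The game is
\emph{symmetric} if $M^\top=-M$. A symmetric game is a \emph{weak tournament
game} if its entries lie in $\set{-1,0,1}$, and a \emph{tournament game} if, in
addition, only its diagonal entries are $0$. In these games we also call
actions vertices, and write $x\succ x'$ for $M(x,x')=1$.

In an \emph{incomplete matrix game}, each entry is a nonempty finite set of
rationals, and a \emph{completion} picks one element from each set. In an
\emph{incomplete tournament game}, some pairs $\set{x,x'}$ of distinct vertices
are unspecified, and a completion picks $M(x,x')=-M(x',x)\in\set{-1,1}$ for
each of them. \emph{Incomplete weak tournament games} are defined likewise,
with $\set{-1,0,1}$ in place of $\set{-1,1}$.

\subsection{Equilibrium Concepts}

Probability distributions $p$ on the rows and $q$ on the columns form an
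\emph{equilibrium} if $(Mq)_i\le p^\top Mq\le(p^\top M)_j$ for all $i$ and $j$.
An action is \emph{essential} if it has positive probability in some
equilibrium. In a symmetric game, both players have the same essential actions.
The set of these actions is denoted by $\es(M)$, or by $\bp(M)$ if $M$ is a
tournament game.

Our only tool is the following standard form of complementary slackness. A
\emph{weighting} is a nonzero vector with nonnegative entries.

\begin{lemma}\label{lem:cert}
Let $p$ and $q$ be weightings of the rows and columns of $M$ with the same
total weight, and suppose that $(Mq)_i\le\lambda\le(p^\top M)_j$ for all $i$
and $j$. Then row $i$ is essential if $p_i>0$, and it is not essential if
$(Mq)_i<\lambda$.
\end{lemma}

\begin{proof}
After scaling $p$, $q$, and $\lambda$, we may assume that $p$ and $q$ are
distributions. Then $p^\top Mq=\lambda$, so $(p,q)$ is an equilibrium. Any
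equilibrium $(\sigma,\tau)$ satisfies
$\sigma^\top Mq\ge\sigma^\top M\tau\ge p^\top M\tau\ge\lambda$. As no entry of
$Mq$ exceeds $\lambda$, this forces $\sigma_i=0$ whenever $(Mq)_i<\lambda$.
\end{proof}

In a symmetric game, we write $u(x,w)=\sum_{x'}M(x,x')\,w(x')$ for the payoff
of $x$ against a weighting $w$. If $u(x,w)\le0$ for all $x$, then the lemma
applies with $p=q=w$ and $\lambda=0$. Thus every $x$ with $w(x)>0$ is
essential, and no $x$ with $u(x,w)<0$ is.

\subsection{Computational Problems}
\label{sec:comp}

The input consists of an incomplete game and an action.
\begin{itemize}
\item \textbf{Possible Equilibrium Action:} Is the action essential in at least
one completion?
\item \textbf{Necessary Equilibrium Action:} Is the action essential in every
completion?
\end{itemize}
In (weak) tournament games, these are called the possible and necessary $\bp$
(or $\es$) \emph{winner} problems.

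The first problem is in NP and the second is in coNP, because a completion can
be guessed and then checked in polynomial time \citep[cf.][]{BrFi08}. Indeed,
one linear program computes the value of the completed game, and a second one
maximizes the probability of the action over all strategies that guarantee this
value. It therefore remains to prove hardness.

All reductions are from the NP-complete problem \textsc{Sat}. Throughout,
$\varphi=C_1\land\dots\land C_m$ is a formula in conjunctive normal form over
variables $v_1,\dots,v_n$, with $n\ge1$. Clauses are sets of literals, and the
negation of a literal $\ell$ is $\bar\ell$. We allow the empty clause, which
every assignment falsifies. Each of our games is clearly constructible in
polynomial time.

\section{Zero-Sum Games}
\label{sec:zerosum}

We begin with games whose entries are chosen independently. As in the
\textsc{SetCover} reduction of \citet{BFC21}, an unspecified entry selects one
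of two rows, and an extra row is rewarded on the columns that test the
selection. We do not need their alternating games, or the determinant and
perturbation estimates for them.

\begin{theorem}\label{thm:matrix}
In matrix games, the possible equilibrium action problem is NP-complete and the
necessary equilibrium action problem is coNP-complete.
\end{theorem}

\begin{proof}
The rows are the $2n$ literals and two further actions $s$ and $f$. The columns
are $z_1,\dots,z_n$ and $c_0,c_1,\dots,c_m$. Let
\begin{align*}
M(v_i,z_i)&=\set{0,2}, & M(\lnot v_i,z_i)&=1, &
M(\ell,c_j)&=2 \quad\text{for $j\in[m]$ and $\ell\in C_j$},\\
M(s,c_0)&=5, & M(f,c_j)&=4 \quad\text{for $0\le j\le m$},
\end{align*}
and let all other entries be $0$. Given a completion, call a literal of $v_i$
\emph{true} if it has the larger of the two entries in column $z_i$. This is a
bijection between completions and assignments. Let $\ell_i$ be the true literal
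and $k_i\in\set{1,2}$ its entry. The entry of the false literal is at most
$k_i/2$.

Put $p(\ell_i)=q(z_i)=1/k_i$ for all $i\in[n]$. We add one more row and one
more column as follows, and give all other actions weight $0$. In both cases,
each column $z_i$ yields exactly $1$ against $p$.
\begin{itemize}
\item If $\varphi$ is satisfied, put $p(s)=q(c_0)=\frac15$. Against $p$, column
$c_0$ yields $1$, and every other $c_j$ yields at least $2\cdot\frac12$ from a
true literal. Against $q$, the true literals and $s$ get $1$, the false
literals get at most $\frac12$, and $f$ gets $\frac45$.
\item If some clause $C_j$ is falsified, put $p(f)=q(c_j)=\frac14$. Against
$p$, each of $c_0,\dots,c_m$ yields at least $1$. Against $q$, the true
literals (none of which is in $C_j$) and $f$ get $1$, the false literals get at
most $\frac12+2\cdot\frac14$, and $s$ gets $0$.
\end{itemize}
By Lemma~\ref{lem:cert} with $\lambda=1$, row $s$ is essential exactly in the
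first case and row $f$ exactly in the second. So $s$ is a possible equilibrium
action if and only if $\varphi$ is satisfiable, and $f$ is a necessary one if
and only if $\varphi$ is unsatisfiable.
\end{proof}

\section{Weak Tournament Games}
\label{sec:weak}

Next, completions must be symmetric but may contain ties. The clause vertices
and the two target vertices below are arranged as in \citet{BFC21}. Their
six-vertex variable gadget is replaced by a path on four vertices.

\begin{theorem}\label{thm:weak}
In weak tournament games, the possible $\es$ winner problem is NP-complete and
the necessary $\es$ winner problem is coNP-complete. The problems remain
NP-hard and coNP-hard, respectively, if unspecified payoffs range over $[-1,1]$.
\end{theorem}

\begin{proof}
Take vertices $\ell$ and $g_\ell$ for each literal $\ell$, a vertex $c_j$ for
each clause, and two vertices $s$ and $f$. The edges are $g_\ell\succ\ell$ for
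all $\ell$, $\ell\succ c_j$ for $\ell\in C_j$, $c_j\succ s$ for all $j$, and
$s\succ f$. The pairs $\set{g_\ell,g_{\bar\ell}}$ are unspecified, and all
remaining pairs are tied.

Given a completion, let $t_\ell=M(g_{\bar\ell},g_\ell)=-t_{\bar\ell}$, and call
$\ell$ \emph{true} if $t_\ell>0$. Opposite literals are never both true, and
every assignment arises from a completion with all $t_\ell=\pm1$. Hence
$\varphi$ is satisfiable if and only if, in some completion, every clause
contains a true literal. The payoffs against a weighting $w$ are
\begin{align*}
u(g_\ell,w)&=w(\ell)-t_\ell\,w(g_{\bar\ell}), &
u(\ell,w)&=\textstyle\sum_{j:\,\ell\in C_j}w(c_j)-w(g_\ell), &
u(f,w)&=-w(s),\\
u(c_j,w)&=w(s)-\textstyle\sum_{\ell\in C_j}w(\ell), &
u(s,w)&=w(f)-\textstyle\sum_j w(c_j).
\end{align*}
In the following two cases, vertices that are not mentioned have weight $0$.
\begin{itemize}
\item If every clause contains a true literal, put $w(s)=1$, and put
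$w(\ell)=1$ and $w(g_{\bar\ell})=1/t_\ell$ for each true literal $\ell$. Then
$s$ and all $g_\ell$ get $0$, literals and clauses get at most $0$, and $f$
gets $-1$.
\item If some $C_j$ contains no true literal, put $w(f)=1$, $w(c_j)=2$, and
$w(g_\ell)=2$ for each $\ell\in C_j$. Then $f$ and all literals and clauses get
$0$, and $s$ gets $-1$. Vertex $g_\ell$ gets $2t_{\bar\ell}\le0$ if
$\bar\ell\in C_j$, and $0$ otherwise.
\end{itemize}
By Lemma~\ref{lem:cert}, $s$ is essential exactly in the first case and $f$
exactly in the second. So $s$ is a possible winner if and only if $\varphi$ is
satisfiable, and $f$ is a necessary winner if and only if $\varphi$ is
unsatisfiable. The argument applies to any real values $t_\ell$, which proves
the second statement as well.
\end{proof}

For intervals we claim only hardness. \citet[Proposition 7]{BFC21} state this
variant as a completeness result, but the membership argument of
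Section~\ref{sec:comp} requires finite payoff sets.

\section{Tournament Games}
\label{sec:tournaments}

We now come to the main theorem, for which the construction may not contain any
ties.

\begin{theorem}[\citealp{BFC21}]\label{thm:main}
In tournament games, the possible $\bp$ winner problem is NP-complete and the
necessary $\bp$ winner problem is coNP-complete.
\end{theorem}

\subsection{Construction of the Incomplete Tournament}

The incomplete tournament $T_\varphi$ has $3n+m+2$ vertices, divided into the
$2n+1$ blocks
\[
B_0=\set{a,b,c_1,\dots,c_m},\qquad
B_i=\set{v_i,\lnot v_i},\qquad
B_{n+i}=\set{y_i}\qquad(i\in[n]).
\]
Its edges are defined in three steps.
\begin{enumerate}
\item Every vertex of $B_i$ beats every vertex of $B_{i+1},\dots,B_{i+n}$, with
indices taken modulo $2n+1$. In particular, each $c_j$ beats all literals.
\item Whenever $\ell\in C_j$, the edge between $c_j$ and $\ell$ is reversed, so
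that $\ell\succ c_j$.
\item Within $B_0$, we have $c_j\succ a\succ b\succ c_j$ for all $j$, and
$c_j\succ c_k$ for $j<k$. The pairs $\set{v_i,\lnot v_i}$ are unspecified.
\end{enumerate}
Completions are in bijection with assignments: in the completion
$T_\varphi^\alpha$, each literal that is true under $\alpha$ beats its
negation.

\subsection{The Bipartisan Set of a Completion}

\begin{lemma}\label{lem:first}
For every assignment $\alpha$,
\[
\bp(T_\varphi^\alpha)\cap B_0=
\begin{cases}
\set{a} & \text{if $\alpha$ satisfies $\varphi$,}\\
\set{a,b,c_k} & \text{if $C_k$ is the first clause that $\alpha$ falsifies.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Give weight $3$ to each true literal and to each $y_i$. If $\alpha$ satisfies
$\varphi$, give weight $3$ to $a$. Otherwise, give weight $1$ to each of $a$,
$b$, and $c_k$. All other vertices get weight $0$. Call this weighting $w$.

Every block has weight $3$, beats $n$ blocks, and is beaten by $n$ blocks. So
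the edges of Step~1 contribute $0$ to each payoff $u(x,w)$. What remains is the
payoff of $x$ within its own block, plus a correction for each edge reversed in
Step~2. The reversed edge $\ell\succ c_j$ adds $2w(c_j)$ to the payoff of
$\ell$ and subtracts $2w(\ell)$ from the payoff of $c_j$.
\begin{itemize}
\item Each $y_i$ gets $0$.
\item A true literal gets $0$, since its negation and all clauses containing it
have weight $0$.
\item A false literal gets $-3$ within its block. The clauses have total weight
at most $1$, so the corrections add at most $2$. Its payoff is negative.
\item A satisfied clause gets at most $3$ within its block, and a true literal
in it subtracts $6$. Its payoff is negative.
\item For $a$, $b$, and the falsified clauses, the corrections are $0$. If
$\alpha$ satisfies $\varphi$, then $a$ gets $0$ and $b$ gets $-3$. Otherwise,
the vertices of the cycle $c_k\succ a\succ b\succ c_k$ get $0$, and each
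falsified clause $c_j$ with $j>k$ gets $w(a)-w(b)-w(c_k)=-1$.
\end{itemize}
Thus the vertices of positive weight get $0$, and all other vertices get a
negative payoff. By Lemma~\ref{lem:cert}, $\bp(T_\varphi^\alpha)$ consists of
the vertices of positive weight.
\end{proof}

\subsection{Complexity Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership was shown in Section~\ref{sec:comp}. By Lemma~\ref{lem:first}, we
have $b\in\bp(T_\varphi^\alpha)$ if and only if $\alpha$ falsifies $\varphi$.
So $b$ is a necessary winner of $T_\varphi$ if and only if $\varphi$ is
unsatisfiable.

Now let $\psi$ be obtained from $\varphi$ by appending an empty clause
$C_{m+1}$. This is the first clause of $\psi$ that $\alpha$ falsifies exactly
when $\alpha$ satisfies $\varphi$. By Lemma~\ref{lem:first}, $c_{m+1}$ is a
possible winner of $T_\psi$ if and only if $\varphi$ is satisfiable.
\end{proof}

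\section{Conclusion}

We have reproved the completeness theorems of \citet{BFC21} for tournament
games, weak tournament games, and general matrix games. In each reduction, a
falsified clause supplies an equilibrium just as explicit as the one supplied
by a satisfying assignment, so both directions reduce to adding up payoffs. It
would be interesting to know whether a similarly direct construction works for
other tournament solutions, such as the minimal covering set. A second question
is whether the variant with interval payoffs admits short certificates, given
that its equilibrium conditions involve products of unknown payoffs and unknown
probabilities.

\end{document}
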